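\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Colouring Cayley graphs of abelian groups]{Colouring Cayley graphs of abelian groups: half the degree plus two}
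\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Cayley graph of $\Z^d$ of degree $2k$ contains a finite set of vertices to which any colouring of its complement can be extended, from arbitrary lists of $k+2$ colours. This was known for the standard generators, by work of Alon-Brice\~no-Chandgotia-Magazinov-Spinka. As an application, we show that $k+2$ bounds the Alon-Tarsi number of the Cayley graphs of degree $2k$ of all finite abelian groups without small torsion, as well as the Borel and continuous chromatic numbers of all free actions of $\Z^d$ with $k$ pairs of generators. These bounds are attained for every $k$.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of graph colouring is to bound the number of colours in terms of the maximum degree $\Delta$. For general graphs the answer is the theorem of Brooks \cite{Bro}: $\Delta$ colours suffice for a connected graph, unless it is complete or an odd cycle. The same bound holds for colourings from lists, and even for the Alon-Tarsi number (Hladk\'y-Kr\'al'-Schauz \cite{HKS}).

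For a Cayley graph $\Cay(\Z^d,S)$ of degree $2k$, half as many colours are enough. If the vertices are visited in the order given by a generic linear form, then each of them has only $k$ earlier neighbours, so every finite subgraph can be coloured greedily with $k+1$ colours. This argument, however, needs a place to start and a free direction in which to proceed. It gives nothing when we have to:
\begin{enumerate}[(i)]
\item fill a finite region whose boundary is already coloured;
\item colour a Cayley graph of a \emph{finite} abelian group, such as a circulant graph;
\item colour all the orbits of a free action of $\Z^d$ in a Borel or continuous way.
\end{enumerate}
Our purpose is to determine the best bound in terms of $k$ in these three situations. In each of them it turns out to be $k+2$, provided that in (ii) we exclude small torsion, which allows complete graphs.

Each of the three problems has been studied for particular generating sets:
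\begin{enumerate}[(i)]
\item For the standard generators of $\Z^d$, large boxes can be filled with $d+2$ colours, but not with $d+1$ (Alon-Brice\~no-Chandgotia-Magazinov-Spinka \cite{ABCMS}). The proof uses that the graph is bipartite. For arbitrary generators, the results of loc.\ cit.\ give the weaker conclusion that no colouring with $k+2$ colours is frozen, i.e.\ that every such colouring admits some finite modification.
\item The chromatic number of circulant graphs is known for $k=2$ (Heuberger \cite{Heu}) and, in large order, for $k=3$ (Barajas-Serra \cite{BS}). List colourings or Alon-Tarsi numbers have been studied for powers of cycles (Prowse-Woodall \cite{PW}), for toroidal grids and other products with cycles (Li-Shao-Petrov-Gordeev \cite{LSPG}, Gordeev-Petrov \cite{GP}) and, very recently, for circulant graphs with $k=2$ (Xu-Zhu \cite{XZ}).
\item For the standard generators of $\Z^d$ with $d\geq 2$, the continuous chromatic number of the free part of the shift is $4$ (Gao-Jackson \cite{GJ}, Gao-Jackson-Krohne-Seward \cite{GJKS}). For $d=1$ and arbitrary generators, Gao-Jiang-Wang \cite{GJW} give an algorithm, general bounds, and a formula when $k=2$.
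\end{enumerate}
The earlier bounds that we know of for arbitrary $d$ and $S$ stay close to the bound $2k$ of Brooks, whose Borel version for these graphs is due to Bernshteyn \cite{Ber}. For finite groups without small torsion, the partial results towards Reed's conjecture (see \cite{Ree}, \cite{DP}) lower it to $(2-\varepsilon)k$, for a small constant $\varepsilon>0$ and large $k$. One can also colour by means of a homomorphism to the circle, but this leads to the lonely runner problem, where the classical estimate again gives $2k$ colours (see the survey \cite{PS}).

To state our results, let $S=\{\pm s_1,\ldots,\pm s_k\}$ be a set of $2k$ non-zero vectors of $\Z^d$ spanning $\R^d$. Consider the zonotope $Z=\sum_i[-s_i,s_i]$, and denote by $B_\lambda$ the set of lattice points in the interior of $\lambda Z$. The central result of the paper is the following (see Theorem \ref{T:main} and Corollary \ref{C:extension}).

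\begin{theoremalpha}\label{T:A}
Let $\lambda$ be sufficiently large. Colour $\Z^d\setminus B_\lambda$ in any way, and give a list of $k+2$ colours to every point of $B_\lambda$. Then $B_\lambda$ can be coloured from these lists so that no edge of $\Cay(\Z^d,S)$ meeting $B_\lambda$ is monochromatic.

In particular, the proper $q$-colourings of $\Cay(\Z^d,S)$ form a strongly irreducible subshift for every $q\geq k+2$.
\end{theoremalpha}

We deduce Theorem \ref{T:A} from the non-vanishing of a coefficient of a graph polynomial, following Alon-Tarsi \cite{AT}. As the graph need not be bipartite, such a coefficient is a sum of terms of both signs, and the difficulty is to rule out cancellation. This is done in three steps.

First, we extract the coefficient one variable at a time, which leaves at each stage a polynomial in the remaining variables. If every new vertex lies outside the convex hull of the previous ones, then the degrees of this polynomial are those of Artin's basis of a polynomial ring over the symmetric polynomials. It follows that the polynomial never vanishes, and that the $(k+2)$-nd colour can be spent to lower its degree.

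The degree can rise only at a vertex with fewer than $k$ earlier neighbours. The second step is to order the lattice points of a large zonotope so that these vertices are grouped in well separated zonotopes of bounded size. All but one of them have dimension less than $d$, which allows an induction on $d$.

The last step is to show that the remaining polynomial only involves vertices close to the origin, because $\Z^d$ has polynomial growth. It has therefore become constant by the time that we reach the boundary.

A finite abelian group without small torsion looks locally like a lattice, and this gives our second result (see Theorem \ref{T:finite} and Corollary \ref{C:prime}). We write $\chi$ for the chromatic number and $\AT$ for the Alon-Tarsi number.

\begin{theoremalpha}\label{T:B}
For every $k\geq 1$ there is an integer $N$ such that the following holds for every Cayley graph $G=\Cay(\Gamma,S)$ of degree $2k$ of a finite abelian group.
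\begin{enumerate}[(i)]
\item If all the elements of $S$ have order greater than $N$, then $\chi(G)\leq k+2$.
\item If all the prime factors of $|\Gamma|$ are greater than $N$, or if $|\Gamma|$ is a prime number $p\geq (2k)^{3k}$, then
$$k+1\leq \AT(G)\leq k+2.$$
In particular, $G$ can be properly coloured from any lists of $k+2$ colours.
\end{enumerate}
\end{theoremalpha}

These graphs have clique number $\omega\geq 2$, so that $k+2\leq\lceil(\Delta+1+\omega)/2\rceil$. Thus Theorem \ref{T:B} proves Reed's conjecture \cite{Ree} for them, and in case (ii) also its list version. Our third result concerns group actions (see Theorem \ref{T:Borel} and Corollary \ref{C:line}).

\begin{theoremalpha}\label{T:C}
For every free Borel action of $\Z^d$ on a standard Borel space, the graph joining $x$ to $s\cdot x$ for $s\in S$ has a Borel proper colouring with $k+2$ colours. For a free continuous action on a zero-dimensional Polish space, the colouring can be chosen continuous.

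In particular, given $k$ positive real numbers, the real line is the union of $k+2$ Borel sets none of which contains two points at one of these distances.
\end{theoremalpha}

In all three theorems, the generators $\pm1,\ldots,\pm k$ show that $k+2$ cannot be replaced by $k+1$ (see Example \ref{E:sharp}). The one statement for which we do not claim optimality is that about the real line. There the lonely runner conjecture would give $k+1$ colours, and we fall short of this by one. Our method says nothing about that conjecture itself, nor does it decide which of the two values in Theorem \ref{T:B}(ii) is taken by a given graph.

The paper is organized as follows. Section \ref{S:poly} recalls the polynomial method and introduces reducible sets. Section \ref{S:convex} contains the algebraic step of the proof and Section \ref{S:zono} the geometric one. They are combined in Section \ref{S:main}, which proves Theorem \ref{T:A}. Theorems \ref{T:B} and \ref{T:C} are derived in Section \ref{S:appl}. The results that we use from the literature are stated as Facts.

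\section{Graph polynomials and reducible sets}\label{S:poly}

All our graphs are simple and locally finite. If $\Gamma$ is an abelian group and $S=-S$ is a finite subset of $\Gamma\setminus\{0\}$, then $\Cay(\Gamma,S)$ is the graph on $\Gamma$ that joins $v$ to $v+s$ for every $s\in S$. We do not require that $S$ generates $\Gamma$.

\subsection{The Alon-Tarsi number}

We attach a variable $x_v$ to each vertex $v$ of a graph $G$. By a \emph{monomial of} a polynomial we mean one with non-zero coefficient.

\begin{defi}
The \emph{graph polynomial} of a finite graph $G$ is $P_G:=\prod_{uv}(x_u-x_v)$, where the product runs over the edges of $G$. It is well defined up to sign. The {\bf Alon-Tarsi number} $\AT(G)$ is the least $q$ such that $P_G$ has a monomial with all exponents less than $q$.
\end{defi}

\begin{fact}[{Combinatorial Nullstellensatz, \cite[Thm. 1.2]{Alo}}]\label{F:CN}
Let $\prod_v x_v^{a_v}$ be a monomial of maximal total degree of a polynomial $f$ with rational coefficients, and let $T_v\subset\Q$ be sets with $|T_v|>a_v$. Then $f$ does not vanish identically on $\prod_v T_v$.
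\end{fact}

In particular, $G$ can be properly coloured from any lists of $\AT(G)$ colours, which is the theorem of Alon-Tarsi \cite{AT}.

\subsection{Reducible sets}

\begin{defi}\label{D:reducible}
Let $B$ be a finite set of vertices of $G$. We set
$$E_B:=\prod_{uv}(x_u-x_v),$$
where the product runs over the edges with at least one endpoint in $B$, and we denote by $P_B$ the polynomial obtained from $E_B$ by setting $x_w=0$ for all $w\notin B$. We say that $B$ is {\bf $q$-reducible} in $G$ if $P_B$ has a monomial with all exponents less than $q$.
\end{defi}

The next lemma is the usual way of using such configurations (compare with \cite{HKS}).

\begin{lemma}\label{L:reducible}
\noindent
\begin{enumerate}[(i)]
\item Let $B$ be $q$-reducible in $G$. Colour any set of vertices outside $B$ in any way, and give a list of $q$ colours to each vertex of $B$. Then $B$ can be coloured from these lists so that no edge meeting $B$ is monochromatic.
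\item If $G$ is finite and each of its vertices lies in a $q$-reducible set, then $\AT(G)\leq q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i). We may assume that the colours are integers and that every $w\notin B$ has a colour $c(w)$. Substituting $x_w=c(w)$ in $E_B$ gives a polynomial whose homogeneous part of top degree is $P_B$. We conclude by Fact \ref{F:CN}.

Part (ii). We show by induction on the number of vertices that $\AT(H)\leq q$ for every induced subgraph $H$ of $G$. If $H$ is non-empty, take a $q$-reducible set $B$ of $G$ meeting $H$, and let $B'$ be the set of vertices of $H$ in $B$. The polynomial $P_{B'}$, computed in $H$, divides the polynomial $P_B$, computed in $G$. Since the latter is not in the ideal generated by the powers $x_v^q$, neither is the former. Now the part of $P_H$ of top degree in the variables of $B'$ is $\pm P_{B'}\cdot P_{H-B'}$. These two factors involve disjoint sets of variables, and each has a monomial with all exponents less than $q$. Hence so does $P_H$.
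\end{proof}

\section{Convex orders and remainders}\label{S:convex}

From here to the end of Section \ref{S:main}, we fix a lattice $\Gamma\cong\Z^d$ in a Euclidean space $\R^d$ and a set $S=-S\subset\Gamma\setminus\{0\}$ of $2k\geq 2$ vectors spanning $\R^d$. We work in the graph $\Cay(\Gamma,S)$. Distances are Euclidean unless we say otherwise. We write $[x^a]f$ for the coefficient of $x^a$ in $f$, which is a polynomial in the other variables.

In this section we compute coefficients of $E_B$ one variable at a time. Recursive computations of coefficients of graph polynomials also appear in \cite{LSPG} and \cite{GP}, where non-vanishing comes from the spectrum of a transfer matrix. Here it comes from symmetric polynomials.

\subsection{Artin's basis}

\begin{fact}[{Artin, \cite[Sec. II.G]{Art}}]\label{F:Artin}
Let $\F$ be a field. The monomials $y_1^{m_1}\cdots y_k^{m_k}$ with $0\leq m_i\leq i-1$ are linearly independent over the ring of symmetric polynomials in $\F[y_1,\ldots,y_k]$.
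\end{fact}

\begin{lemma}\label{L:Artin}
Let $H\in\F[x,y_1,\ldots,y_k]$ be a non-zero polynomial of degree at most $k$ in $x$ and at most $i-1$ in $y_i$, for each $i$. Set $\widetilde H:=H\cdot\prod_{i=1}^k(x-y_i)$. Then:
\begin{enumerate}[(i)]
\item $[x^k]\widetilde H\neq 0$;
\item $[x^{k+1}]\widetilde H\neq 0$, provided that $x$ occurs in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $H=\sum_m\sum_{j=0}^k c_{j,m}x^jy^m$, where $y^m$ runs over the monomials of Fact \ref{F:Artin}. Let $e_0=1,e_1,\ldots,e_k$ be the elementary symmetric polynomials in the $y_i$. Then
\begin{align*}
[x^k]\widetilde H&=\sum_m\Big(\sum_{j=0}^k(-1)^jc_{j,m}e_j\Big)y^m,\\
[x^{k+1}]\widetilde H&=\sum_m\Big(\sum_{j=1}^k(-1)^{j-1}c_{j,m}e_{j-1}\Big)y^m.
\end{align*}
The $e_j$ are linearly independent over $\F$. By Fact \ref{F:Artin}, the first expression vanishes only if all the $c_{j,m}$ are zero, and the second only if those with $j\geq 1$ are zero.
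\end{proof}

\subsection{Remainders do not vanish}

\begin{defi}
Let $U\subset\Gamma$ be finite, and assign an exponent $a_u\geq 0$ to each $u\in U$. The corresponding {\bf remainder} is
$$F_U:=\Big[\prod_{u\in U}x_u^{a_u}\Big]E_U.$$
It is a homogeneous polynomial in the variables $x_w$ with $w\notin U$. We have $F_\emptyset=1$.
\end{defi}

We record three immediate properties. First, the constant term of $F_U$ is the coefficient of $\prod_u x_u^{a_u}$ in $P_U$. Second, for $w\notin U$ we have
\begin{equation}\label{E:degree}
\deg_{x_w}F_U\leq\#\{\text{neighbours of $w$ in $U$}\}.
\end{equation}
Third, let $X$ be a finite set disjoint from $U$, and let $E_{X|U}$ be the product of the factors $x_v-x_w$ over the edges that meet $X$ but not $U$. As $E_{X|U}$ involves no variable of $U$, for any exponents on $X$ we have
\begin{equation}\label{E:recursion}
F_{U\cup X}=\pm\Big[\prod_{v\in X}x_v^{a_v}\Big]\big(F_U\cdot E_{X|U}\big).
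\end{equation}

\begin{prop}\label{P:step}
Assume that $F_U\neq 0$, and let $v\in\Gamma$ be a point outside the convex hull $\conv(U)$.
\begin{enumerate}[(i)]
\item If we choose $a_v=k$, then $F_{U\cup\{v\}}\neq 0$.
\item If $x_v$ occurs in $F_U$ and we choose $a_v=k+1$, then $F_{U\cup\{v\}}\neq 0$.
\end{enumerate}
\end{prop}
\begin{proof}
Take a linear form $\nu$ such that $\nu(u)<\nu(v)$ for all $u\in U$. After a small perturbation, $\nu$ is injective on $S$. We can then write $S=\{\pm s_1,\ldots,\pm s_k\}$ with
$$\nu(s_1)>\nu(s_2)>\cdots>\nu(s_k)>0.$$
None of the points $v+s_i$ lies in $U$. Set $x:=x_v$, $y_i:=x_{v+s_i}$ and
$$H:=F_U\cdot\prod_{i\,:\,v-s_i\notin U}(x-x_{v-s_i})\neq 0,$$
so that $F_U\cdot E_{\{v\}|U}=\pm H\cdot\prod_i(x-y_i)$.

By \eqref{E:degree}, the degree of $F_U$ in $x$ is at most the number of $i$ such that $v-s_i\in U$. Hence $\deg_xH\leq k$. If a neighbour $v+s_i-s$ of $v+s_i$ lies in $U$, then $\nu(s)>\nu(s_i)$, i.e.\ $s\in\{s_1,\ldots,s_{i-1}\}$. Hence $\deg_{y_i}H=\deg_{y_i}F_U\leq i-1$, again by \eqref{E:degree}. Both parts now follow from \eqref{E:recursion} and Lemma \ref{L:Artin}, applied over the field of rational functions in the other variables.
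\end{proof}

\begin{example}
Let $\Gamma=\Z$ and $S=\{\pm1\}$. If we give the exponent $1$ to all the points of $U=\{1,\ldots,m\}$, we find $F_U=\pm(x_0-(-1)^mx_{m+1})$. Giving the exponent $2$ to the next point turns the remainder into $\pm1$. Therefore $\{1,\ldots,m+1\}$ is $3$-reducible for all $m\geq1$.
\end{example}

\section{Layerings of zonotopes}\label{S:zono}

We now construct the order in which the points of $B_\lambda$ will be visited.

\subsection{Cells and layerings}

A \emph{flat} is a linear subspace $L\subseteq\R^d$ spanned by a subset of $S$. We denote by $2k_L$ the cardinality of $S\cap L$, and we set
$$Z_L:=\sum_{\pm s\in S\cap L}[-s,s],$$
with one summand for each pair $\pm s$. Thus $Z_{\{0\}}=\{0\}$ and $Z_{\R^d}=Z$. The relative interior of a polytope $Q$ is denoted by $Q^0$, so that $B_\lambda=\lambda Z^0\cap\Gamma$.

A linear form $\nu$ is maximized on a Minkowski sum by maximizing it on each summand. Hence the face of $Z_L$ on which $\nu$ is maximal is
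\begin{equation}\label{E:face}
Z_{L'}+\sum_{s\in S\cap L,\ \nu(s)>0}s,\qquad\text{where $L'$ is the span of }S\cap L\cap\ker\nu.
\end{equation}

\begin{defi}
A {\bf cell} is a non-empty set $X=(z+\lambda Z_L^0)\cap\Gamma$, given together with the point $z\in\R^d$, the \emph{scale} $\lambda>0$ and the flat $L$. We call $L$ the \emph{direction}, $\dim L$ the \emph{dimension} and $z+L$ the \emph{carrier} of $X$.

A {\bf layering} of $X$ is an ordered partition $X_1,\ldots,X_n$ of $X$ into cells, with carriers contained in that of $X$, which satisfies the following conditions. Here $L_i$ is the direction of $X_i$ and $U_i:=X_1\cup\cdots\cup X_{i-1}$.
\begin{enumerate}
\item[(L1)] The carrier of $X_i$ does not meet $\conv(U_i)$.
\item[(L2)] If $v\in X_i$ and $s\in(S\cap L)\setminus L_i$, then $v+s$ or $v-s$ lies in $U_i$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{L:layering}
Let $X_1,\ldots,X_n$ be a layering of $X$.
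\begin{enumerate}[(i)]
\item The carriers of the $X_i$ are pairwise distinct, and in {\rm (L2)} exactly one of the points $v\pm s$ lies in $U_i$.
\item Replacing a cell $X_i$ by a layering of $X_i$ gives again a layering of $X$.
\item List the points of $X$ cell by cell, using a lexicographic order inside each cell. Then no point lies in the convex hull of the points that precede it.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate from (L1). For the other two parts, let $\Pi$ be the carrier of $X_i$ and let $W\subseteq X_i$. If $u\in\conv(U_i)$, $w\in\Pi$ and $0<t\leq1$, then $tu+(1-t)w\notin\Pi$ because $u\notin\Pi$. Therefore
$$\conv(U_i\cup W)\cap\Pi=\conv(W).$$
This gives (L1) in part (ii). It also gives part (iii), since the points lexicographically smaller than a given one form a convex set. Condition (L2) in part (ii) comes from the layering of $X$ if $s\notin L_i$, and from the layering of $X_i$ if $s\in L_i$.
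\end{proof}

\subsection{Growing a zonotope from a smaller one}

\begin{lemma}\label{L:grow}
Let $L\neq\{0\}$ be a flat. Consider $Q_0=y+\rho Z_L$ and $Q_1=z+\lambda Z_L$, with $y\in\Gamma$, $\rho\geq1$ and $Q_0\subset Q_1^0$. Then the cell $Q_1^0\cap\Gamma$ has a layering whose first cell is $Q_0^0\cap\Gamma$, and whose other cells have dimension less than $\dim L$ and scale at least $\rho$.
\end{lemma}
\begin{proof}
For $0\leq t\leq1$, the polytope $Q_t:=(1-t)Q_0+tQ_1$ is a translate of $\mu_tZ_L$, where $\mu_t=(1-t)\rho+t\lambda\geq\rho$. Since $Q_0\subset Q_1^0$, we have $Q_t\subset Q_{t'}^0$ for $t<t'$. Thus each point of $Q_1^0\setminus Q_0^0$ lies in $\Phi^0$ for exactly one $t\in[0,1)$ and one proper face $\Phi$ of $Q_t$. By \eqref{E:face}, the non-empty sets $\Phi^0\cap\Gamma$ are cells of scale $\mu_t$ and of dimension less than $\dim L$. We list them after $Q_0^0\cap\Gamma$, by increasing $t$ and, for equal $t$, by decreasing dimension.

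Fix one of these faces $\Phi\subset Q_t$, and a linear form $\nu$ that is maximal on $Q_t$ exactly along $\Phi$. All the earlier cells lie in $Q_t\setminus\Phi$. On them, $\nu$ is smaller than its constant value on the affine span of $\Phi$. This proves (L1).

Now let $v\in\Phi^0\cap\Gamma$, and let $s\in S\cap L$ be outside the direction of $\Phi$. Up to changing the sign of $s$, we have $\nu(s)>0$. By \eqref{E:face}, the point $v-2\mu_ts$ belongs to $Q_t$. As $\mu_t\geq1$, the point $v-s$ is interior to the segment $[v,v-2\mu_ts]$. So the smallest face of $Q_t$ containing $v-s$ contains $v$, and hence $\Phi$. It is different from $\Phi$ because $\nu(v-s)<\nu(v)$. Therefore $v-s$ lies in $Q_t^0$ or in the relative interior of a proper face of dimension greater than $\dim\Phi$. In both cases it belongs to an earlier cell, which proves (L2).
\end{proof}

\subsection{Separating the cells of positive dimension}

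Lemma \ref{L:grow} leaves us free to choose the centre $y$. We use this freedom to keep cells of the same dimension far apart, in the spirit of the marker constructions of \cite{GJ}.

\begin{lemma}\label{L:markers}
Fix $j\geq1$ and $\sigma>0$. Let $\Pi$ vary among the affine spaces $y+L$, where $y\in\Gamma$ and $L$ is a flat of dimension $j$. There exist a constant $C$ and subsets $Y_\Pi\subset\Pi\cap\Gamma$ such that:
\begin{enumerate}[(i)]
\item every point of $\Pi$ is at distance at most $C$ from $Y_\Pi$;
\item $|y-y'|>\sigma$ whenever $y\in Y_\Pi$, $y'\in Y_{\Pi'}$ and $\Pi\neq\Pi'$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many flats $L$, and each group $\Gamma/(\Gamma\cap L)$ is free. We can thus choose $n\geq1$ such that, for every $L$, no vector of $\Gamma\setminus L$ of length at most $\sigma$ lies in $(\Gamma\cap L)+n\Gamma$. Define the \emph{type} of $\Pi=y+L$ to be the pair formed by $L$ and by the class of $y$ modulo $(\Gamma\cap L)+n\Gamma$. There are finitely many types. We number them from $1$ to $J$, and we denote by $t(\Pi)$ the number of the type of $\Pi$.

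Take a homomorphism $\ell:\Gamma\to\Z$ that vanishes on no element of $S$, and an integer $b$ such that $|\ell(u)|<b$ for all $u\in\Gamma$ with $|u|\leq\sigma$. Take a prime $p>Jb$ that divides no $\ell(s)$ with $s\in S$, and set
$$Y_\Pi:=\{y\in\Pi\cap\Gamma\ :\ \ell(y)\equiv b\,t(\Pi)\bmod p\}.$$
Every point of $\Pi$ is at bounded distance from some $y\in\Pi\cap\Gamma$. If $s\in S\cap L$, then one of $y,y+s,\ldots,y+(p-1)s$ lies in $Y_\Pi$. This proves (i).

If $\Pi$ and $\Pi'$ have the same type, then (ii) holds by the choice of $n$. Otherwise $\pm\ell(y-y')$ is congruent modulo $p$ to an integer between $b$ and $p-b$. Then $|\ell(y-y')|\geq b$, and (ii) holds by the choice of $b$.
\end{proof}

\begin{prop}\label{P:geometry}
Given $R,\lambda_0\geq1$, there is a constant $R'$ with the following property. For all sufficiently large $\lambda$, there exist a layering of $B_\lambda$ and a union $K$ of some of its cells such that:
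\begin{enumerate}[(i)]
\item $K$ is contained in the ball of radius $R'$ around the origin;
\item every cell of positive dimension not contained in $K$ is at distance greater than $R$ from $K$, and has the form $(y+\rho Z_L^0)\cap\Gamma$ with $y\in\Gamma$, $\rho\geq\lambda_0$ and $\dim L<d$.
\end{enumerate}
\end{prop}
\begin{proof}
We first fix some constants, none of which depends on $\lambda$. Set $\rho_1:=\lambda_0$ and $\delta_0:=0$. For $j=1,\ldots,d-1$ in turn, we do the following.
\begin{itemize}
\item We set $w_j:=\rho_j\diam Z$ and $\delta_j:=w_j+2(R+\delta_{j-1})$.
\item We apply Lemma \ref{L:markers} with $\sigma=2w_j+2R+\delta_{j-1}$, which gives a constant $C_j$ and sets $Y_\Pi$ in the spaces $\Pi$ of dimension $j$.
\item We choose $\rho_{j+1}>\rho_j$ so large that $u+\rho_jZ_L\subset\rho_{j+1}Z_L^0$ for every flat $L$ of dimension $j$ and every $u\in L$ with $|u|\leq C_j$.
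\end{itemize}

Let $\lambda>\rho_d$. Lemma \ref{L:grow} gives a layering of $B_\lambda$ whose first cell is $\rho_dZ^0\cap\Gamma$, which we call the \emph{core}. Each of the other cells has some dimension $j<d$ and scale at least $\rho_{j+1}$.

Consider such a cell $X=(z+\mu Z_L^0)\cap\Gamma$, with $j\geq1$ and carrier $\Pi$. Choose $y\in Y_\Pi$ with $|y-z|\leq C_j$. Then $y+\rho_jZ_L\subset z+\mu Z_L^0$, and Lemma \ref{L:grow} gives a layering of $X$ whose first cell is $(y+\rho_jZ_L^0)\cap\Gamma$. We call this cell a \emph{seed}. Each of the other cells has some dimension $j'<j$ and scale at least $\rho_j\geq\rho_{j'+1}$, so the procedure can be repeated. By Lemma \ref{L:layering}(ii), we end with a layering of $B_\lambda$ that consists of the core, of seeds, and of cells of dimension $0$.

By Lemma \ref{L:layering}(i), distinct seeds have distinct carriers. Since a seed of dimension $j$ lies within distance $w_j$ of its centre, we get that
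\begin{equation}\label{E:separated}
\text{distinct seeds of dimension $j$ are at distance greater than }2R+\delta_{j-1}.
\end{equation}
Say that two cells are \emph{close} if their distance is at most $R$. Call a family of cells \emph{connected} if any two of its members are joined by a chain of close cells inside the family.

\underline{CLAIM}: The union of a connected family of seeds of dimension at most $j$ has diameter at most $\delta_j$.

We argue by induction on $j$, the case $j=0$ being empty. Suppose that the family contains two seeds of dimension $j$, and take a shortest chain joining two such seeds. Its inner members, if any, form a connected family of seeds of dimension less than $j$. Its two ends are then at distance at most $2R+\delta_{j-1}$, against \eqref{E:separated}. So the family contains at most one seed of dimension $j$. If there is none, we are done by induction. If there is one, removing it leaves connected families of diameter at most $\delta_{j-1}$, each within distance $R$ of it. The total diameter is then at most $w_j+2(R+\delta_{j-1})=\delta_j$, and the Claim follows.

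Define $K$ as the union of the core and of all the seeds that are joined to the core by a chain of close seeds. Property (ii) holds by construction. By the Claim, property (i) holds with $R':=\rho_d\diam Z+R+\delta_{d-1}$.
\end{proof}

\section{The extension theorem}\label{S:main}

\subsection{Large zonotopes are $(k+2)$-reducible}

We can now prove the following

\begin{thm}\label{T:main}
For all sufficiently large $\lambda$, the set $B_\lambda=\lambda Z^0\cap\Gamma$ is $(k+2)$-reducible in $\Cay(\Gamma,S)$.
\end{thm}
\begin{proof}
We use induction on $d$. There is $\lambda_0\geq1$ such that, for every flat $L$ with $0<\dim L<d$ and every $\rho\geq\lambda_0$, the set $\rho Z_L^0\cap\Gamma$ is $(k_L+2)$-reducible in $\Cay(\Gamma\cap L,S\cap L)$. For $d=1$ this condition is empty. Choose an integer $r\geq1$ such that
\begin{equation}\label{E:growth}
(1+1/k)^r>(2r+1)^k,
\end{equation}
and a real number $R\geq 1$ with $R\geq(r+1)\max_{s\in S}|s|$. Let $R'$ be given by Proposition \ref{P:geometry}. We take $\lambda$ so large that the Proposition applies and that $\lambda Z^0$ contains the closed ball of radius $R+R'$ around the origin. Fix the resulting layering of $B_\lambda$ and the set $K$.

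We go through the cells in order and assign exponents to their points. Let $X$ be the next cell, with direction $L$, and let $U$ be the union of the previous cells. We assume that $F_U\neq0$, and we distinguish three cases.

\underline{Case 1}: $X\subseteq K$. We add the points of $X$ in lexicographic order, with exponent $k$. The remainder stays non-zero, by Lemma \ref{L:layering}(iii) and Proposition \ref{P:step}(i).

\underline{Case 2}: $X\not\subseteq K$, and no variable of $X$ occurs in $F_U$. By (L1), (L2) and Lemma \ref{L:layering}(i), the edges that meet $X$ but not $U$ are all the edges parallel to $L$ that meet $X$, together with $k-k_L$ further edges leaving $X$ at each of its points. Hence setting the variables outside $X$ equal to zero turns $E_{X|U}$ into
$$\pm P'_X\cdot\prod_{v\in X}x_v^{k-k_L},$$
where $P'_X$ is the polynomial of Definition \ref{D:reducible} computed in $\Cay(\Gamma,S\cap L)$. The polynomial $P'_X$ has a monomial $\prod_vx_v^{b_v}$ with $b_v\leq k_L+1$ for all $v$. Indeed, $P'_X=1$ if $\dim L=0$, and otherwise this follows from Proposition \ref{P:geometry}(ii) and the choice of $\lambda_0$.

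We set $a_v:=b_v+k-k_L\leq k+1$. The polynomial $E_{X|U}$ is homogeneous of degree $\sum_{v\in X}a_v$. Therefore its coefficient of $\prod_{v\in X}x_v^{a_v}$ is a constant, and we have just seen that this constant is not zero. By \eqref{E:recursion}, $F_{U\cup X}$ is a non-zero constant multiple of $F_U$.

\underline{Case 3}: $X=\{v\}\not\subseteq K$ has dimension $0$, and $x_v$ occurs in $F_U$. We set $a_v:=k+1$ and call $v$ \emph{absorbing}. The remainder stays non-zero, by (L1) and Proposition \ref{P:step}(ii). Note that $v$ has exactly $k$ neighbours outside $U$, by Lemma \ref{L:layering}(i).

To see that no other case arises, we prove the following

\underline{CLAIM}: Suppose that each cell of $U$ has been treated by one of the three cases. If $x_w$ occurs in $F_U$, then $w$ is at graph distance at most $r+1$ from $K$.

Let $A$ be the set of absorbing points of $U$. Up to a non-zero constant, $F_U$ is obtained from $1$ by performing the following operation for each $v\in(K\cap U)\cup A$ in order: multiply by $\prod_w(x_v-x_w)$, where $w$ runs over the neighbours of $v$ not yet visited, and take the coefficient of $x_v^{a_v}$.

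Fix a monomial of $F_U$. It arises from at least one choice of a term in each of these factors $x_v-x_w$. Fix such a choice, and draw an arrow from $v$ to $w$ whenever the chosen term is $-x_w$. All the arrows start in $K\cup A$, and every variable of our monomial corresponds to the head of an arrow. Denote by ${\rm in}(v)$ and ${\rm out}(v)$ the numbers of arrows that end and start at $v$. For $v\in A$, the exponent of $x_v$ when its coefficient is taken is ${\rm in}(v)+k-{\rm out}(v)$, and it must be $k+1$. Hence
\begin{equation}\label{E:balance}
{\rm in}(v)-{\rm out}(v)=1\quad\text{and}\quad{\rm out}(v)\leq k\qquad\text{for all }v\in A.
\end{equation}

It is enough to show that every $z\in A$ is at graph distance at most $r$ from $K$. Suppose that this fails for some $z$, and let $A_i$ be the set of points of $A$ at graph distance at most $i$ from $z$. Let $0\leq i<r$. Summing \eqref{E:balance} over $A_i$, we see that at least $|A_i|$ arrows enter $A_i$ from outside. They start at graph distance at most $i+1\leq r$ from $z$, hence not in $K$, hence in $A_{i+1}\setminus A_i$. Thus
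$$|A_i|\leq k\,(|A_{i+1}|-|A_i|).$$
Since $|A_0|=1$, it follows that $|A_r|\geq(1+1/k)^r$. On the other hand, every point of $A_r$ has the form $z+\sum_{i=1}^kn_is_i$ with $|n_i|\leq r$, so that $|A_r|\leq(2r+1)^k$. This contradicts \eqref{E:growth} and proves the Claim.

By the Claim, the remainder only involves points at Euclidean distance at most $R$ from $K$. By Proposition \ref{P:geometry}(ii), a cell of positive dimension not contained in $K$ therefore always falls under Case 2. So the three cases are exhaustive, and we obtain exponents $a_v\leq k+1$ on the whole of $B_\lambda$ such that $F_{B_\lambda}\neq0$.

Finally, all the lattice points at distance at most $R$ from $K$ belong to $B_\lambda$, whereas $F_{B_\lambda}$ can only involve points outside $B_\lambda$. By the Claim, $F_{B_\lambda}$ is a non-zero constant. This constant is the coefficient of $\prod_vx_v^{a_v}$ in $P_{B_\lambda}$, which completes the proof.
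\end{proof}

\begin{remark}
Theorem \ref{T:main} is optimal for every $S$. A non-empty finite set $B\subset\Gamma$ meets more than $k|B|$ edges, so $P_B$ is homogeneous of degree greater than $k|B|$, and $B$ is not $(k+1)$-reducible.
\end{remark}

\subsection{Extending partial colourings}

The first assertion of Theorem \ref{T:A} follows from Theorem \ref{T:main} and Lemma \ref{L:reducible}(i). For the second one, recall that the space of proper $q$-colourings of $\Cay(\Gamma,S)$ is \emph{strongly irreducible} if there is a constant $g$ with the following property: given two proper $q$-colourings $c_1,c_2$ and two sets $U_1,U_2$ at distance at least $g$, some proper $q$-colouring agrees with $c_i$ on $U_i$ for $i=1,2$.

\begin{cor}\label{C:extension}
Let $B=B_\lambda$ be as in Theorem \ref{T:main}, let $q\geq k+2$ and let $U\subseteq\Gamma$. If $c$ is a proper $q$-colouring of $U+B$, then its restriction to $U$ extends to a proper $q$-colouring of $\Gamma$. In particular, the space of proper $q$-colourings is strongly irreducible.
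\end{cor}
\begin{proof}
Note that $0\in B=-B$. Enumerate the points $v\notin U+B$. For each of them in turn, erase the colours on $v+B$ and recolour the whole of $v+B$ by Lemma \ref{L:reducible}(i). The partial colouring stays proper, and it never changes on $U$ because $v+B$ does not meet $U$. Each point is recoloured at most $|B|$ times, so the process converges to the required extension.

For the last assertion take $U=U_1\cup U_2$. If $U_1$ and $U_2$ are far enough apart, then $U_1+B$ and $U_2+B$ are disjoint and no edge joins them, so we can use $c_i$ on $U_i+B$.
\end{proof}

\section{Finite groups and group actions}\label{S:appl}

\subsection{Finite abelian groups}

\begin{thm}\label{T:finite}
For every $k\geq1$ there is an integer $N\geq2$ such that the following holds for every Cayley graph $G=\Cay(\Gamma,S)$ of degree $2k$ of a finite abelian group.
\begin{enumerate}[(i)]
\item If every element of $S$ has order greater than $N$, then $\chi(G)\leq k+2$.
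\item If every non-zero sum of at most $N$ elements of $S$ has order greater than $N$, then $k+1\leq\AT(G)\leq k+2$.
\end{enumerate}
\end{thm}
\begin{proof}
The lower bound holds because $P_G$ is homogeneous of degree $k|\Gamma|$.

Suppose that one of the two upper bounds fails for every $N$, and let $\Cay(\Gamma_n,S_n)$ be a counterexample for $N=n\geq2$. In both cases the elements of $S_n$ have order greater than $n$, so $S_n$ consists of $k$ pairs $\pm s_{n,i}$. Let $\Lambda_n$ be the kernel of the homomorphism $\Z^k\to\Gamma_n$ that sends the $i$-th basis vector to $s_{n,i}$. After passing to a subsequence, each vector of $\Z^k$ lies either in all but finitely many $\Lambda_n$, or in only finitely many. The vectors of the first kind form a subgroup $\Lambda$. As $\Lambda$ is finitely generated, it is contained in $\Lambda_n$ for large $n$.

Set $\Gamma_\infty:=\Z^k/\Lambda$, and let $S_\infty$ be the image of the basis vectors and of their opposites. For large $n$ we get homomorphisms $\pi_n:\Gamma_\infty\to\Gamma_n$ that map $S_\infty$ bijectively onto $S_n$. Any given non-zero element of $\Gamma_\infty$ has non-zero image for large $n$.

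Part (ii). The group $\Gamma_\infty$ is torsion-free, since the image of a non-zero torsion element would violate the hypothesis for large $n$. By Theorem \ref{T:main}, $\Cay(\Gamma_\infty,S_\infty)$ has a non-empty $(k+2)$-reducible set $B$. For large $n$, the map $\pi_n$ is injective on $B\cup(B+S_\infty)$. Then $\pi_n(B)$ has the same polynomial as $B$, so it is $(k+2)$-reducible in $\Cay(\Gamma_n,S_n)$. Its translates cover $\Gamma_n$, and Lemma \ref{L:reducible}(ii) gives a contradiction.

Part (i). The torsion subgroup $T$ of $\Gamma_\infty$ is finite and, by the hypothesis, disjoint from $S_\infty$. The image $\overline S$ of $S_\infty$ in the lattice $\Gamma_\infty/T$ thus consists of $2k'\leq2k$ non-zero vectors. Consider the induced maps
$$\overline\pi_n:\Gamma_\infty/T\longrightarrow\Gamma_n/\pi_n(T).$$
Since $T$ is finite, any given non-zero element again has non-zero image for large $n$. The argument of part (ii) shows that, for large $n$, the graph $\Cay(\Gamma_n/\pi_n(T),\overline\pi_n(\overline S))$ has a proper colouring with $k'+2$ colours. This colouring pulls back to a proper colouring of $\Cay(\Gamma_n,S_n)$, a contradiction.
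\end{proof}

\subsection{Explicit bounds for cyclic groups}

The above proof gives no value for $N$. In dimension one, the degree of the remainder can be estimated directly.

\begin{prop}\label{P:cyclic}
Let $D$ be a set of $k$ positive integers with maximum $M$. If
$$n\geq M\big(k\ln(kM)+3\big),$$
then $\AT(\Cay(\Z/n\Z,\pm D))\leq k+2$.
\end{prop}
\begin{proof}
We work in $\Cay(\Z,\pm D)$ and visit the points $1,2,3,\ldots$ in order, having set $x_w=0$ for all $w\leq0$. The proof of Proposition \ref{P:step} is unaffected by this substitution, which only replaces some factors $x-x_{v-s_i}$ of $H$ by $x$. We give the exponent $k$ to $1,\ldots,M$. Each later point $v$ has exactly $k$ earlier neighbours. If $x_v$ occurs in the remainder, we give $v$ the exponent $k+1$, which lowers the degree by one. Otherwise we give it the exponent $k$, which leaves the remainder unchanged up to sign.

For $m\geq M$, the remainder $F_m$ after $m$ steps is thus a non-zero homogeneous polynomial in $x_{m+1},\ldots,x_{m+M}$, of degree at most $k$ in each variable. Let $r_m$ be its total degree. Counting the edges that meet $\{1,\ldots,M\}$ gives $r_M=\sum_{s\in D}s\leq kM$.

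A monomial of $F_{m+M}$ arises from a sequence of monomials of $F_m,F_{m+1},\ldots$, along which the exponent of a variable does not decrease until that variable is visited. The first monomial of this sequence involves at least $r_m/k$ variables. Each of them occurs in the remainder when its turn comes, so that
$$r_{m+M}\leq(1-1/k)\,r_m\leq e^{-1/k}r_m.$$
Hence $r_l<1$ for $l:=M(\lfloor k\ln(kM)\rfloor+2)$. This means that $F_l$ is a non-zero constant, and so $\{1,\ldots,l\}$ is $(k+2)$-reducible. Since $n\geq l+M$, its image in $\Z/n\Z$ has the same polynomial. We conclude by Lemma \ref{L:reducible}(ii).
\end{proof}

\begin{cor}\label{C:prime}
If $p\geq(2k)^{3k}$ is prime, then every Cayley graph $G$ of $\Z/p\Z$ of degree $2k$ satisfies $k+1\leq\AT(G)\leq k+2$.
\end{cor}
\begin{proof}
Only the upper bound needs a proof. Let $\pm s_1,\ldots,\pm s_k$ be the generators, and set $u:=p^{1/k}\geq8k^3$. The vectors of $\Z^k$ that are congruent modulo $p$ to a multiple of $(s_1,\ldots,s_k)$ form a lattice of determinant $p^{k-1}$. By Minkowski's convex body theorem, one of them is non-zero and has all its coordinates of absolute value at most $u^{k-1}<p$. After applying an automorphism of $\Z/p\Z$, we are thus in the setting of Proposition \ref{P:cyclic} with $M\leq u^{k-1}$. We have
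$$k\ln(kM)+3\leq k^2\ln u+3\leq u,$$
where the last inequality holds for $u=8k^3$ and persists because $u-k^2\ln u$ increases for $u\geq k^2$. Hence $M(k\ln(kM)+3)\leq p$, as required.
\end{proof}

Theorem \ref{T:finite} and Corollary \ref{C:prime} together prove Theorem \ref{T:B}.

\subsection{Borel and continuous colourings}

We treat two settings at once. In the first, $\Z^d$ acts freely by Borel automorphisms on a standard Borel space $\Omega$. In the second, it acts freely by homeomorphisms on a zero-dimensional Polish space $\Omega$.

\begin{fact}\label{F:markers}
Let $W=-W$ be a finite subset of $\Z^d\setminus\{0\}$. Then $\Omega$ has a finite partition into Borel (resp.\ clopen) sets such that $x$ and $w\cdot x$ lie in different parts, for all $x\in\Omega$ and $w\in W$.
\end{fact}
\begin{proof}
The Borel case is \cite[Prop. 4.6]{KST}, and the same argument gives the clopen case. Partition $\Omega$ into clopen sets $V_1,V_2,\ldots$, each disjoint from its translates by $W$. Then give to each $x\in V_n$ the least positive integer not already given to a point of $(W\cdot x)\cap(V_1\cup\cdots\cup V_{n-1})$. This defines a continuous function with at most $|W|+1$ values.
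\end{proof}

\begin{thm}\label{T:Borel}
Let $S=-S$ be a set of $2k$ non-zero vectors of $\Z^d$ spanning $\R^d$. There is a Borel (resp.\ continuous) map $c:\Omega\to\{1,\ldots,k+2\}$ such that $c(x)\neq c(s\cdot x)$ for all $x\in\Omega$ and $s\in S$.
\end{thm}
\begin{proof}
Let $B\ni0$ be a $(k+2)$-reducible set, given by Theorem \ref{T:main}. Apply Fact \ref{F:markers} to the non-zero elements of $B-B+(S\cup\{0\})$, and let $\Omega_1,\ldots,\Omega_m$ be the resulting partition. For distinct $x,x'\in\Omega_i$, the sets $B\cdot x$ and $B\cdot x'$ are disjoint and no edge joins them.

We start from the empty colouring and perform $m$ rounds. In round $i$, simultaneously for all $x\in\Omega_i$, we erase the colours on $B\cdot x$ and recolour the whole of this set. We use the first extension provided by Lemma \ref{L:reducible}(i), for a fixed order on $\{1,\ldots,k+2\}^B$. The partial colouring stays proper, its domain only grows, and after round $i$ it contains $\Omega_i$. The final colour of a point $x$ is determined by the parts $\Omega_i$ that contain the points $w\cdot x$, for $w$ in a fixed finite set. It is therefore a Borel (resp.\ continuous) function of $x$.
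\end{proof}

\begin{cor}\label{C:line}
Let $D$ be a set of $k$ positive real numbers. Then $\R$ has a partition into $k+2$ Borel sets, none of which contains two points whose distance lies in $D$.
\end{cor}
\begin{proof}
The subgroup of $\R$ generated by $D$ is isomorphic to some $\Z^d$, and it acts freely on $\R$ by translations. Apply Theorem \ref{T:Borel} with $S=\pm D$.
\end{proof}

This proves Theorem \ref{T:C}. We end with the example that shows that our bounds are attained.

\begin{example}\label{E:sharp}
Let $S=\{\pm1,\ldots,\pm k\}\subset\Z$. Any $k+1$ consecutive integers form a clique, so every proper colouring with $k+1$ colours has period $k+1$.
\begin{enumerate}[(i)]
\item The colours of $k$ consecutive points determine all the others. Hence Theorem \ref{T:A} fails with $k+1$ colours.
\item If $p>2k$ is prime, a colouring of $\Z/p\Z$ of period $k+1$ is constant. Hence $\chi(\Cay(\Z/p\Z,S))\geq k+2$, and the upper bounds of Theorem \ref{T:B} are attained.
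\item Let $\Z$ act on the circle by an irrational rotation. A Borel map invariant under $(k+1)\Z$ is constant almost everywhere, by ergodicity. Hence the bound of Theorem \ref{T:Borel} is attained. The same argument applies to the free part of the shift on $\{0,1\}^\Z$, which is zero-dimensional.
\item For $k\geq2$ and $n=k^2+k-1$, an independent set of $\Cay(\Z/n\Z,S)$ has at most $k-1$ points, so the chromatic number is at least $n/(k-1)>k+2$. Here $M=k$, which shows that the threshold in Proposition \ref{P:cyclic} cannot be lowered to $kM$.
\end{enumerate}
\end{example}

\end{document}
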